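\documentclass[centertags,leqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amscd,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}_*}
\def\ZZ{\mathfrak{Z}}
\def\tpsi{\tilde{\psi}}
\def\mm{/\!/}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pic}{pic}

\begin{document}
\title[Coactions and Steinberger's splitting]
{Power operations, coactions and the commutativity of Steinberger's splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker gave formulae for the Steenrod coaction on Dyer-Lashof operations,
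and used them to refine Steinberger's splitting of commutative
$S$-algebras of characteristic~$p$. We extend the formulae to all the
operations on $E_n$ ring spectra, and prove a converse in
characteristic~$p$.

We then determine how much commutativity the splitting can retain. The
Hopkins-Mahowald theorem provides an associative $H\F_p$-algebra
structure. We show that the versal example $S\mm p$ is an
$E_2$-$H\F_p$-algebra, as is every connective $E_3$ ring of finite type
and characteristic~$p$ which lifts modulo~$p^2$. There is no $E_3$ map
$H\F_p\to S\mm p$, and the lifting hypothesis cannot be dropped: at
every prime we construct a commutative $S$-algebra with $\pi_0=\F_p$
which is not an $E_2$-$H\F_p$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be a prime and $H=H\F_p$. The main results of
Baker~\cite[theorems~4.1, 4.5]{Baker} express the coaction of the dual
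Steenrod algebra $\A$ on a Dyer-Lashof operation in closed form, for
$H_\infty$ ring spectra. They extend formulae of Bisson and
Joyal~\cite{BJ} at the prime~$2$, which were later revisited by
Wilson~\cite{Wilson}. Baker's principal application is to commutative
$S$-algebras $R$ with $p=0$ in $\pi_0R$, especially the versal example
$S\mm p$. He obtains an isomorphism of comodule algebras
$H_*R\cong\A\otimes\pi_*R$, which is a multiplicative form of
Steinberger's theorem~\cite[theorem~III.4.1]{BMMS} that $R$ is a wedge
of suspensions of~$H$. We strengthen both the formulae and the
application.

Theorem~\ref{thm:coaction} extends the formulae to $E_n$ rings for all
$n\geq2$, including the non-additive top operations. Its proof is
Baker's argument combined with calculations of Cohen~\cite{CLM}, whose
unstable Nishida relations give the dual description one Steenrod
operation at a time (see also~\cite{Lawson}). Theorem~\ref{thm:converse}
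is a converse: in characteristic~$p$ the formulae are the only
constraints, and homology classifies $H_n$ ring structures.

Our main results concern the multiplicative structure of the splitting
on the level of spectra. For an $E_3$ ring $R$ there are implications
\[
\text{$\exists$ an $E_3$ map $H\to R$}
\ \Longrightarrow\
\text{$R$ is an $E_2$-$H$-algebra}
\ \Longrightarrow\
\text{$\exists$ an $E_2$ map $H\to R$}.
\]
The last condition holds whenever $p=0$ in $\pi_0R$, by the theorem of
Hopkins and Mahowald (see~\cite{MNN,ACB}), and it makes $R$ an
associative $H$-algebra. In the other direction, Szymik~\cite{Szymik}
showed that there is no $E_\infty$ map $H\to S\mm p$. These are the
strongest earlier results we know of, and we close the gap between them
at every prime.

We show that \emph{$S\mm p$ is an $E_2$-$H$-algebra but receives no
$E_3$ map from~$H$} (Corollary~\ref{cor:versal} and
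Theorem~\ref{thm:noE3}). The positive statement is a case of
Theorem~\ref{thm:main}: \emph{a connective $E_3$ ring with finite
homotopy groups and $p=0$ is an $E_2$-$H$-algebra if it lifts
modulo~$p^2$}. For $E_4$ rings at odd primes, neither connectivity nor
finiteness is needed. It is then natural to expect every commutative
$S$-algebra of characteristic~$p$ to be an $E_2$-$H$-algebra. \emph{This
is false, even for connective algebras of finite type with
$\pi_0=\F_p$} (Theorem~\ref{thm:example}). So the Hopkins-Mahowald
theorem is optimal for commutative $S$-algebras in general, while for
$S\mm p$ it can be improved by exactly one of the above steps. We do not
know whether the connectivity and finiteness hypotheses in
Theorem~\ref{thm:main} can always be removed.

We produce algebra structures by mapping into a centre, a method used
for $BP\langle n\rangle$ by Hahn and Wilson~\cite{HW}. The $E_3$
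cotangent complex of $H$, on which our cell structure is based, also
appears in work of Antieau~\cite{Antieau}. The counterexample starts
from a variant of Koblitz's ideal without divided
powers~\cite[\S3]{BO}; the failure of such rings to lift modulo~$p^2$ is
well known.

\subsection*{Notation, etc}
We use the $\infty$-categories of spectra and $E_n$ rings of~\cite{HA};
a commutative $S$-algebra is an $E_\infty$ ring. Discrete rings are
identified with their Eilenberg-Mac~Lane spectra. The cofibre of a map
of spectra $B\to C$ is written $C/B$, and $m$-connective means that
$\pi_i=0$ for $i<m$. We write $\doteq$ for equality up to a unit of
$\F_p$, and $[f(t)]_{t^r}$ for the coefficient of $t^r$ in $f(t)$.

Homology has $\F_p$ coefficients. The Milnor generators of $\A=H_*H$ are
$\xi_i,\tau_i$, with conjugates $\zeta_i,\bar\tau_i$; when $p=2$ we put
$\tau_0=\zeta_1$. We set
\[
\zeta(t)=\sum_{i\geq0}\zeta_it^{p^i},
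\qquad
\bar\tau(t)=\sum_{i\geq0}\bar\tau_it^{p^i}.
\]
As in~\cite{Baker}, we use the right coaction
$\tpsi\colon H_*X\to H_*X\otimes\A$. It is the Hurewicz homomorphism
$\pi_*(X\wedge H)\to H_*(X\wedge H)$.

\subsection*{Characteristic $p$}
Let $\P_n$ be the free $E_n$ ring functor, and let $S\mm_np$ be obtained
from $S$ by attaching an $E_n$ cell to kill~$p$. We omit $n$ when
$n=\infty$. Note that $H\wedge S\mm_np\simeq H\wedge\P_nS^1$ as
$E_n$-$H$-algebras. The Hopkins-Mahowald theorem says that
$S\mm_2p\simeq H$.

Let $R$ be an $E_n$ ring, $n\geq2$, with $p=0$ in $\pi_0R$. Then $R$ is
an $H$-module, so we may identify $\pi_*R$ with the primitives in
$H_*R$. An $E_2$ map $H\to R$ gives a retraction of graded rings
$r\colon H_*R\to\pi_*R$. A \emph{Moore class} is an element $x$ of
degree~$1$ with
\[
\tpsi x=x\otimes1+1\otimes\tau_0.
\]
Taking the image of the $1$-cell identifies homotopy classes of $E_n$
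maps $S\mm_np\to R$ with Moore classes in $H_1R$, since both sets are
$\pi_1R$-torsors.

\part{Power operations and coactions}

\section{Dyer-Lashof operations for $E_n$ rings}\label{sec:coaction}

Let $2\leq n\leq\infty$, and let $D_{n,p}$ be the $p$-th extended power
formed with the little $n$-cubes operad. If $E$ is an $E_n$ ring, each
$x\in H_mE$ gives an $H$-linear map
$\tilde x\colon D_{n,p}S^m\wedge H\to E\wedge H$. A class
$e\in H_*D_{n,p}S^m$ therefore defines an operation
$\Theta^e(x)=\tilde x_*e$.

Given $r$ and $m$, put $\ell=r-m+1$ if $p=2$, and $\ell=2r-m+1$ if $p$ is
odd. For $\ell\geq1$, Cohen's calculations~\cite[part~III]{CLM} (see also
\cite[\S III.3]{BMMS}) show that
\begin{equation}\label{eq:skeleton}
H_*D_{\ell,p}S^m\longrightarrow H_*D_{\infty,p}S^m
\end{equation}
is injective. Its image is spanned by the $\Q^k\iota$ with $k\leq r$,
together with the corresponding $\beta\Q^k\iota$ if $p$ is odd; here
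$\iota$ is the fundamental class of $S^m$. These classes define $\Q^r$
and $\beta\Q^r$ on $H_mE$ whenever $\ell\leq n$, and the operations are
zero if $\ell\leq0$. When $\ell=n$ they are Cohen's top operations $\xi$
and $\zeta$. For finite $n$ there is also the Browder bracket $[-,-]$, of
degree $n-1$.

Since $E\wedge H$ is an $E_n$ ring, all of these operations act on
$H_*E\otimes\A$, where brackets with elements of $1\otimes\A$ vanish.

\begin{thm}\label{thm:coaction}
Let $E$ be an $E_n$ ring, $2\leq n\leq\infty$. The coaction preserves
products and brackets. If $x\in H_mE$ and $\Q^rx$ is defined, then for
$p=2$,
\[
\tpsi\Q^rx=\sum_{k\leq r}\Q^k(\tpsi x)\,\bigl[\zeta(t)^k\bigr]_{t^r},
\]
while for $p$ odd,
\begin{align*}
\tpsi\Q^rx&=\sum_{k\leq r}(-1)^{r-k}
 \Bigl(\Q^k(\tpsi x)\bigl[\zeta(t)^{k(p-1)}\bigr]_{t^{r(p-1)}}
 +(-1)^m\beta\Q^k(\tpsi x)
 \bigl[\bar\tau(t)\zeta(t)^{k(p-1)-1}\bigr]_{t^{r(p-1)}}\Bigr),\\
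\tpsi\beta\Q^rx&=\sum_{k\leq r}(-1)^{r-k}
 \beta\Q^k(\tpsi x)\bigl[\zeta(t)^{k(p-1)-1}\bigr]_{t^{r(p-1)-1}}.
\end{align*}
\end{thm}
\begin{proof}
Let $D=D_{\ell,p}S^m$. The map
$H_*(\tilde x)\colon H_*D\otimes\A\to H_*E\otimes\A$ is right
$\A$-linear. The restriction of $\tilde x$ to $D$ is the extended power
of $x\colon S^m\to E\wedge H$ followed by the structure map of
$E\wedge H$. Hence $H_*(\tilde x)$ sends $e'\otimes1$ to
$\Theta^{e'}(\tpsi x)$. Naturality of the Hurewicz homomorphism now gives
\[
\tpsi\Theta^e(x)=\sum_i\Theta^{e_i}(\tpsi x)\,\alpha_i,
\qquad\text{where }\tpsi e=\sum_ie_i\otimes\alpha_i.
\]
Additivity of $\Theta^e$ has not been used. As \eqref{eq:skeleton} is an
inclusion of comodules, $\tpsi e$ can be calculated in
$H_*D_{\infty,p}S^m$. There it is given by
\cite[theorems~4.1, 4.5]{Baker} applied to the primitive class $\iota$,
and the formulae result. The same argument in two variables deals with
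products and brackets, which are defined by primitive classes in
$H_*S^{n-1}$.
\end{proof}

The failure of additivity appears only on expanding the term
$\Q^r(\tpsi x)$ for a top operation. For instance, if $p=2$, $r=m+n-1$
and $\tpsi x=\sum_ix_i\otimes\alpha_i$, then
\[
\Q^r(\tpsi x)=\sum_{i,j}\Q^jx_i\otimes\Q^{r-j}\alpha_i
 +\sum_{i<i'}[x_i,x_{i'}]\otimes\alpha_i\alpha_{i'}.
\]

We will mainly need the case $n=3$. The bracket is then a derivation in
each variable, and it is symmetric on classes of degree~$1$. For $p=2$,
writing $\Q_ia=\Q^{|a|+i}a$, we have Cohen's identities
\begin{equation}\label{eq:cohen}
\begin{aligned}
\Q_2(a+b)&=\Q_2a+\Q_2b+[a,b],\\
\Q_2(ab)&=a^2\Q_2b+\Q_1a\,\Q_1b+(\Q_2a)b^2+a[a,b]b.
\end{aligned}
\end{equation}
For a Moore class $x$ of an $E_3$ ring $Z$, define
\[
o(x)=\begin{cases}\Q^3x+x^4&\text{if $p=2$},\\
\tfrac12[x,x]&\text{if $p$ is odd},\end{cases}
\qquad\qquad D_x(z)=[x,z].
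\]

\begin{cor}\label{cor:primitive}
The class $o(x)$ lies in $\pi_4Z$, and $D_x$ restricts to a derivation of
$\pi_*Z$ of degree~$3$.
\end{cor}
\begin{proof}
Brackets with $1\otimes\tau_0$ vanish, so $[x,x]$ is primitive, and so is
$[x,z]$ when $z$ is. For $p=2$, the coefficient of $t^3$ in $\zeta(t)$
and in $\zeta(t)^2$ is zero. Hence
$\tpsi\Q^3x=\Q^3x\otimes1+1\otimes\Q^3\zeta_1$, and
$\Q^3\zeta_1=\zeta_1^4$ by~\cite[theorem~III.2.2]{BMMS}.
\end{proof}

\section{A converse in characteristic $p$}

An \emph{$H_n$ ring} is an algebra over the monad $\P_n$ on the stable
homotopy category. There is a monad $\T_n$ on graded $\F_p$-vector
spaces with $H_*\P_nX=\T_nH_*X$, and $\T_nV$ is generated by $V$ under
products, brackets and Dyer-Lashof operations~\cite{CLM,BMMS,Lawson}.
The diagonal of the operad makes a tensor product of $\T_n$-algebras into
a $\T_n$-algebra. We call a $\T_n$-algebra with a right $\A$-coaction a
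\emph{Nishida algebra} if it satisfies the conclusions of
Theorem~\ref{thm:coaction}.

\begin{thm}\label{thm:converse}
Let $2\leq n\leq\infty$. Homology is an equivalence from the category of
$H_n$ rings which are wedges of suspensions of $H$, to the full
subcategory of Nishida algebras containing a Moore class.
\end{thm}
\begin{proof}
For such an $H_n$ ring $R$, the homology $H_*R$ is a quotient of
$H_*\P_nR$, so it is a Nishida algebra. The unit extends over the Moore
spectrum, giving a Moore class.

Let $g\colon B'\to B$ be a $\T_n$-algebra map between Nishida algebras.
The formulae show that the elements of $B'$ on which $g$ commutes with
the coactions are closed under all the operations. So $g$ is a comodule
map if this holds on generators.

Now let $B$ be a Nishida algebra with a Moore class. Since
$\A=H_*(S\mm_2p)$ is the free $\T_2$-algebra on a Moore class, the
previous paragraph gives a map of comodule algebras $\A\to B$. Thus $B$
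is a Hopf module, and hence an extended comodule. So $B=H_*R$ for a wedge
$R$ of suspensions of $H$, and for every spectrum $X$,
\[
[X,R]\cong\operatorname{Hom}_{\A}(H_*X,B).
\]
The structure map $H_*\P_nR=\T_nB\to B$ is the identity on generators, so
it is a comodule map. It is therefore realised by a unique homotopy class
$\P_nR\to R$. The algebra axioms hold because they hold in homology. The
displayed isomorphism also shows that homology is fully faithful.
\end{proof}

\part{Eilenberg-Mac~Lane spectra and centres}

\section{Enveloping algebras and centres}\label{sec:facts}

We collect some standard facts, for $n=2,3$. Operadic modules over an
$E_n$ ring $B$ are left modules over its enveloping algebra $U_nB$. The
coproduct $B\amalg\P_nS^k$ is a wedge of summands indexed by weight in
the new generator, and the summand of weight one is $\Sigma^kU_nB$. We
write $L_B$ and $L_{C/B}$ for $E_n$ cotangent complexes, and
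$\Der(B,M)=F_{U_nB}(L_B,M)$.

\smallskip\noindent(F1)
The ring $U_nB$ is the factorisation homology of $B$ over
$S^{n-1}\times\mathbb{R}$. It is $S^{n-1}\otimes B$ when $B$ is
commutative. If a map of connective $E_n$ rings has $m$-connective
cofibre, so does the map of enveloping algebras. There is a natural
cofibre sequence of $U_nB$-modules
\[
U_nB\to B\to\Sigma^nL_B.
\]
See~\cite[theorem~1.1, \S3]{Francis}.

\smallskip\noindent(F2)
Let $B'$ be obtained from a connective $B$ by attaching an $E_n$ cell of
dimension $m\geq1$. Then $L_{B'/B}\simeq\Sigma^mU_nB'$, and the map
$\Sigma^mU_nB\to B'/B$ given by the cell has $2m$-connective cofibre.
This yields a Hurewicz theorem: if $B\to C$ is a map of connective $E_n$
rings with $C/B$ $2$-connective, then the universal derivation
$C/B\to L_{C/B}$ identifies the lowest non-zero homotopy groups of the
two sides. See~\cite[\S\S6, 11]{GKRW}.

\smallskip\noindent(F3)
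The \emph{centraliser} $\ZZ(f)$ of a map $f\colon B\to C$ of $E_2$ rings
is the terminal $E_2$ ring $Y$ with an $E_2$ map $Y\wedge B\to C$
extending $f$. Its underlying spectrum is $F_{U_2B}(B,C)$, so (F1) gives
a natural fibre sequence
\begin{equation}\label{eq:centraliser}
\Sigma^{-2}\Der(B,C)\to\ZZ(f)\to C.
\end{equation}
The \emph{centre} $\ZZ(R)=\ZZ(\mathrm{id}_R)$ is an $E_3$ ring under
composition. An $E_3$ map $W\to\ZZ(R)$ is the same as an action on $R$
of $W$, viewed as an associative algebra in $E_2$ rings. For $W=H$ this
is an $E_2$-$H$-algebra structure on $R$. See~\cite[\S5.3.1]{HA} and
\cite[\S3]{HL}.

\smallskip
As an $E_2$ ring $H$ has a single cell, so its $E_2$ cotangent complex is
$\Sigma U_2H$. Applying $H\wedge_{U_2H}(-)$ to the sequence in (F1) gives
$S^2\otimes H\simeq H\vee\Sigma^3H$. Hence
\begin{equation}\label{eq:exterior}
\pi_*U_3H=\pi_*(S^2\otimes H)=\Lambda(e),\qquad|e|=3.
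\end{equation}

\section{The Eilenberg-Mac~Lane spectrum as an $E_3$ cell complex}

In this section $U=U_3$, and cotangent complexes are those of $E_3$
rings.

\begin{prop}\label{prop:cells}
The $E_3$ ring $H$ is the colimit of a sequence
$W_1=S\mm_3p\to W_2\to\cdots$ in which, for $j\geq1$, $W_{j+1}$ is
obtained by attaching a cell $c_j$ of dimension $4j+1$ along a generator
$o_j$ of $\pi_{4j}W_j\cong\F_p$. Furthermore,
\begin{enumerate}
\item[(a)] $\pi_3UW_j=\F_p\{e\}$, and $e^2=0$ in $\pi_6UW_2$;
\item[(b)] the image of $o_{j+1}$ in $\pi_{4j+4}(W_{j+1}/W_j)$ is a unit
multiple of $ec_j$;
\item[(c)] $eo_j=0$ in $\pi_{4j+3}W_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $W_0=S$ and $L_j=L_{H/W_j}$. We arrange inductively that $L_j$ has a
single non-zero homotopy group, namely $\F_p$ in degree $4j+1$. For $j=0$
this follows from (F1) and \eqref{eq:exterior}.

Suppose it holds for $j$. If $j\geq1$, then (F2) shows that $\pi_iW_j=0$
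for $0<i<4j$ and that $\pi_{4j}W_j\cong\F_p$. Form $W_{j+1}$ by killing a
generator $o_j$, or by killing $p$ if $j=0$. Then $H/W_{j+1}$ is
$(4j+2)$-connective, and so is $L_{j+1}$. In the transitivity sequence
\begin{equation}\label{eq:trans}
\Sigma^{4j+1}UH\to L_j\to L_{j+1}
\end{equation}
the first map is therefore an isomorphism on $\pi_{4j+1}$. By
\eqref{eq:exterior} the only non-zero homotopy group of $L_{j+1}$ is
$\pi_{4j+5}$, which the boundary map identifies with $\pi_3UH$. This
completes the induction, and the colimit is $H$.

By (F1), $\pi_iUW_j\cong\pi_iUH$ for $i<4j$, which gives (a). The
universal derivations map the cofibre sequence
$W_{j+1}/W_j\to H/W_j\to H/W_{j+1}$ to \eqref{eq:trans}. Comparing
boundary maps shows that the image of $o_{j+1}$ in
$\pi_{4j+4}(W_{j+1}/W_j)$ is non-zero. Since $8j+2>4j+5$, (F2) shows that
this group is spanned by $ec_j$, giving (b). In particular $ec_j$ lifts
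to $\pi_{4j+4}W_{j+1}$, so its boundary $\pm eo_j$ vanishes.
\end{proof}

These classes can be recognised in homology.

\begin{lem}\label{lem:bracket}
Let $f\colon W_1\to Z$ be the $E_3$ map given by a Moore class $x$. Then
$f(o_1)\doteq o(x)$, and $D_xz\doteq ez$ for homogeneous $z\in\pi_*Z$. In
particular $D_xo(x)=0$.
\end{lem}
\begin{proof}
The homology of $W_1$ is the free $\T_3$-algebra on $x$, in which
$o(x)\neq0$. By Corollary~\ref{cor:primitive}, $o(x)$ generates
$\pi_4W_1$. Similarly, in the homology of $W_1\amalg\P_3S^k$ the class
$[x,\iota]$ is non-zero, primitive and of weight one in $\iota$. So it
generates $\pi_{k+3}(\Sigma^kUW_1)=\F_p\{e\iota\}$. Now use naturality
and Proposition~\ref{prop:cells}(c).
\end{proof}

\begin{prop}\label{prop:extend}
Let $Z$ be an $E_3$ ring with a Moore class $x$ such that $o(x)=0$.
Suppose that $D_x\epsilon$ is a unit of $\pi_0Z$ for some
$\epsilon\in\pi_{-3}Z$. Then there is an $E_3$ map $H\to Z$.
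\end{prop}
\begin{proof}
The map $W_1\to Z$ extends to $W_2$, so $D_x^2=0$ on $\pi_*Z$ by
Proposition~\ref{prop:cells}(a). Thus $u=D_x\epsilon$ satisfies $D_xu=0$,
and if $D_xz=0$ then $z=D_x(u^{-1}\epsilon z)$. Hence the kernel and
image of multiplication by $e$ on $\pi_*Z$ coincide.

Suppose we have an extension $f\colon W_{j+1}\to Z$, where $j\geq1$. We
may alter $f$ on the cell $c_j$ by any $\delta\in\pi_{4j+1}Z$, obtaining
$f'$ with the same restriction to $W_j$. The difference $f'-f$ factors
through a $UW_j$-linear map $W_{j+1}/W_j\to Z$ taking $c_j$ to $\delta$.
By Proposition~\ref{prop:cells}(b),
\[
f'(o_{j+1})-f(o_{j+1})\doteq e\delta.
\]
By Proposition~\ref{prop:cells}(c) we have $ef(o_{j+1})=0$, so $\delta$
can be chosen to make $f'(o_{j+1})=0$. Then $f'$ extends to $W_{j+2}$.
The restrictions to each $W_j$ stabilise, and define a map from the
colimit.
\end{proof}

\section{Lifting modulo $p^2$}

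Let $R$ be an $E_2$ ring with a Moore class $x$. An $E_2$ derivation
$\partial\colon R\to\Sigma M$ can be restricted along the corresponding
map $H\to R$ and evaluated on the $1$-cell, giving
$\partial(x)\in\pi_0M$. It also defines a square-zero extension
$M\to\tilde R\to R$, where $\tilde R$ is the fibre of $\partial$. The
element $p\in\pi_0\tilde R$ is the image of $\pm\partial(x)$, and every
preimage of $p$ in $\pi_0M$ arises in this way from some $x$.

\begin{defn}\label{defn:lift}
An $E_2$ ring $R$ with $p=0$ \emph{lifts modulo $p^2$} if there is a
square-zero extension $R\to\tilde R\to R$ in which $p$ is the image of a
unit of $\pi_0R$. Equivalently, $\partial(x)$ is a unit for some Moore
class $x$ and some $E_2$ derivation $\partial\colon R\to\Sigma R$.
\end{defn}

For a discrete ring this asks for a flat lift to $\Z/p^2$. From now on
in this section $Z=\ZZ(R)$, and $\rho\colon Z\to R$ is evaluation at the
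unit. By \eqref{eq:centraliser}, a derivation
$\partial\colon R\to\Sigma R$ determines a class $\epsilon\in\pi_{-3}Z$
with $\rho\epsilon=0$.

\begin{lem}\label{lem:unit}
If $x$ is a Moore class of $Z$ and $\partial(\rho x)$ is a unit, then
$D_x\epsilon$ is a unit.
\end{lem}
\begin{proof}
For an $E_2$ ring $Y$ under $H$, write $C(Y)=\ZZ(H\to Y)$. The sequence
\eqref{eq:centraliser} becomes
\[
\Sigma^{-3}Y\to C(Y)\to Y.
\]
Fix an $E_2$ map $H\to W_1$, and suppose that $Y$ is an $E_3$ ring under
$W_1$. Multiplication by $H$ on the right and on the left gives $E_2$
maps $Y\wedge H\to Y$ and $H\wedge Y\to Y$. These classify sections
$s_+,s_-\colon Y\to C(Y)$, whose difference is a natural operation
$\Delta\colon\pi_{-3}Y\to\pi_0Y$.

We claim that $\Delta$ is multiplication by an element of $\F_p\{e\}$.
Let $S[t]=\Sigma^\infty_+\mathbb{N}$. Then
$C(Y\wedge S[t])\simeq C(Y)\wedge S[t]$, compatibly with $s_\pm$, so
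$\Delta(zt)=\Delta(z)t$. In the universal example
$Y=W_1\amalg\P_3S^{-3}$, the $E_3$ map $Y\to Y\wedge S[t]$ under $W_1$
given by $\iota\mapsto\iota t$ multiplies the summand of weight $i$ by
$t^i$. It sends $\Delta\iota$ to $(\Delta\iota)t$, so $\Delta\iota$ has
weight one. This proves the claim.

Now take $Y=Z$, under $W_1$ via $x$, and recall that $\rho$ is a map of
left $Z$-modules in $E_2$ rings. The composite $C(\rho)s_+$ classifies
$Z\wedge H\to Z\wedge R\to R$, so it is the restriction map
$\ZZ(R)\to C(R)$. It sends $\epsilon$ to the image of
$\partial(\rho x)\in\pi_{-3}\Sigma^{-3}R$. The composite $C(\rho)s_-$
classifies $H\wedge Z\to H\wedge R\to R$, so it has the form $s\rho$ for
a section $s\colon R\to C(R)$, and it kills $\epsilon$. Therefore
$\rho\Delta\epsilon=\pm\partial(\rho x)$. By the claim and
Lemma~\ref{lem:bracket}, $\rho D_x\epsilon$ is a unit.

Finally, an element $u\in\pi_0Z$ is a $U_2R$-linear endomorphism of $R$.
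In particular it is left $R$-linear, so it is invertible when $\rho u$
is.
\end{proof}

It remains to remove the first obstruction $o(x)$. This depends
non-linearly on $x$, and we use successive approximation.

\begin{lem}\label{lem:newton}
Suppose that $R$ is connective and each $\pi_iR$ is finite. Let $x$ be a
Moore class of $Z$ with $\partial(\rho x)$ a unit. Then $Z$ has a Moore
class $x'$ with $\rho x'=\rho x$ and $o(x')=0$.
\end{lem}
\begin{proof}
Let $I_w\subseteq\pi_*Z$ be the ideal generated by the elements of degree
at least $w$. Suppose that $o(x)\in I_w$ for some $w\geq4$; this is
certainly true for $w=4$. By Lemma~\ref{lem:unit}, $u=D_x\epsilon$ is a
unit. Put
\[
\delta=-u^{-1}\epsilon\,o(x)\in I_w\cap\pi_1Z,
\]
so that $\rho\delta=0$. We will show that $o(x+\delta)\in I_{w+1}$.

We have $o(x+\delta)=o(x)+D_x\delta+q(\delta)$, where
$q(\delta)=\Q_2\delta+\delta^4$ if $p=2$ and
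$q(\delta)=\frac12[\delta,\delta]$ otherwise. Since $D_xo(x)=0$,
\[
o(x)+D_x\delta=-D_x(u^{-1})\,\epsilon\,o(x),
\]
and this lies in $I_{w+3}$ because $D_x(u^{-1})$ has degree~$3$.

To deal with $q(\delta)$, write $\delta=\sum_ib_i\theta_i$ with
$|b_i|\geq w$ and $|b_i\theta_i|=1$. Expand $q(\delta)$ in $H_*Z$ using
the derivation property of the bracket and \eqref{eq:cohen}. Each term
has a factor of one of the forms
\[
b_ib_j,\quad[b_i,b_j],\quad\Q_1b_i,\quad\Q_2b_i,\quad b_i[\theta_i,b_j].
\]
The first four have degree at least $2w$, and the last has degree
$|b_j|+3$. As $q(\delta)$ is primitive, applying the ring retraction
$r\colon H_*Z\to\pi_*Z$ shows that $q(\delta)\in I_{w+1}$.

Iterating, we obtain Moore classes $x_4=x,x_5,\ldots$ with
$\rho x_w=\rho x$, $o(x_w)\in I_w$ and $x_{w+1}-x_w\in I_w$.

For convergence, let $R_{<w}$ be the Postnikov section and put
\[
Z^{(w)}=\ZZ(R\to R_{<w})=F_{U_2R}(R,R_{<w}).
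\]
Then $Z=\lim Z^{(w)}$. The ring map $\pi_*Z\to\pi_*Z^{(w)}$ kills $I_w$,
since its target vanishes in degrees $\geq w$. The ring $U_2R$ is
connective with finite homotopy groups, so $R$ has a cell structure of
finite type over it. Hence each $\pi_iZ^{(w)}$ is finite and
$\pi_iZ=\lim\pi_iZ^{(w)}$. The series $\sum(x_{w+1}-x_w)$ therefore
converges in $\pi_1Z$. This gives a Moore class $x'$ with
$\rho x'=\rho x$, such that $x'-x_w$ vanishes in $\pi_1Z^{(w)}$ for all
$w$.

The connective cover $Z_{\geq0}$ acts on $R$, hence on $R_{<w}$. So
$Z_{\geq0}\to Z^{(w)}$ factors as an $E_3$ map
$Z_{\geq0}\to\ZZ(R_{<w})$ followed by the restriction
$\ZZ(R_{<w})\to Z^{(w)}$. By \eqref{eq:centraliser} the fibre of the
restriction is $\Sigma^{-2}F_{U_2R_{<w}}(L_{R_{<w}/R},R_{<w})$. Since
$L_{R_{<w}/R}$ is $(w+1)$-connective, the restriction is an isomorphism
on $\pi_i$ for $i\geq0$. Thus $x'$ and $x_w$ give the same Moore class of
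the $E_3$ ring $\ZZ(R_{<w})$. It follows that $o(x')$ and $o(x_w)$ have
the same image in $\pi_4Z^{(w)}$, namely zero. This holds for all $w$, so
$o(x')=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be an $E_3$ ring with $p=0$ in $\pi_0R$ which lifts
modulo~$p^2$. Assume one of the following:
\begin{enumerate}
\item[(a)] $R$ is connective and each $\pi_iR$ is finite;
\item[(b)] $p$ is odd and $R$ is an $E_4$ ring.
\end{enumerate}
Then the underlying $E_2$ ring of $R$ admits the structure of an
$E_2$-$H$-algebra.
\end{thm}
\begin{proof}
Choose $\partial$ and a Moore class of $R$ as in
Definition~\ref{defn:lift}. The action of $R$ on itself gives an $E_3$
map $R\to Z$ which is a section of $\rho$. So we obtain a Moore class $x$
of $Z$ with $\partial(\rho x)$ a unit. In case (b) the bracket of
degree~$2$ vanishes on $H_*R$, so $o(x)=0$. In case (a) we may assume
that $o(x)=0$ by Lemma~\ref{lem:newton}. Lemma~\ref{lem:unit} and
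Proposition~\ref{prop:extend} now give an $E_3$ map $H\to\ZZ(R)$, and we
conclude by (F3).
\end{proof}

\begin{cor}\label{cor:versal}
For every prime $p$ and $3\leq n\leq\infty$, the ring $S\mm_np$ is an
$E_2$-$H$-algebra. So is $E\wedge S\mm_np$ for every $E_2$ ring $E$.
\end{cor}
\begin{proof}
The ring $R=S\mm_np$ is a connective $H$-module with homology of finite
type, so its homotopy groups are finite. Its $E_n$ cotangent complex is
free on the $1$-cell. Hence there is an $E_n$ derivation
$\partial\colon R\to\Sigma R$ with $\partial(x)=1$, and this is in
particular an $E_2$ derivation. The second statement follows from the
first.
\end{proof}

For these rings the decomposition $H_*R\cong\A\otimes\pi_*R$ of
\cite[\S\S9, 10]{Baker} is thus realised by an equivalence of $E_2$ rings
$H\wedge R\simeq(H\wedge H)\wedge_HR$.

\part{Commutative $S$-algebras of characteristic $p$}

\section{Bar constructions and $S\mm p$}

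Let $A$ be a discrete commutative $\F_p$-algebra. Given a map $B\to A$ of
connective $E_n$ rings and $j\leq n$, let $\Phi^jB$ be the $j$-fold bar
construction on the augmented $E_n$-$A$-algebra $A\wedge B$. When $B$ is
commutative this is the $j$-fold suspension in augmented commutative
$A$-algebras, namely $A\wedge_B(S^j\otimes B)$. There are suspension maps
$\sigma\colon\Sigma(\Phi^jB/A)\to\Phi^{j+1}B/A$. If $B\to A$ is a map of
$E_n$-$H$-algebras, we define $\Phi_H^jB$ in the same way from
$A\wedge_HB$, and there is a natural map $\Phi^jB\to\Phi^j_HB$.

\begin{lem}\label{lem:bar}
Suppose that $\pi_0B=A$ and $\pi_iB=0$ for $0<i<d$, where $d\geq1$. For
$1\leq j\leq n$, the cofibre of $\Phi^jB\to\Phi^jA$ is
$(d+j+1)$-connective, and its homotopy group in degree $d+j+1$ is
naturally $\pi_dB$. The resulting $A$-linear maps
\[
\kappa_j\colon\pi_{d+j+1}\Phi^jA\to\pi_dB
\]
satisfy $\kappa_{j+1}\sigma=\pm\kappa_j$. If $B$ is an
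$E_j$-$H$-algebra, then $\kappa_j$ factors through
$\pi_{d+j+1}\Phi^j_HA$.
\end{lem}
\begin{proof}
Let $C\to C'$ be a map of connective augmented $A$-algebras whose cofibre
is $m$-connective, $m\geq2$. The bar filtration shows that the map of bar
constructions has $(m+1)$-connective cofibre, and that suspension
identifies its bottom homotopy group with
$A\otimes_{\pi_0C}\pi_m(C'/C)\otimes_{\pi_0C}A$. Apply this repeatedly,
starting from $A\wedge B\to A\wedge A$, whose cofibre has bottom group
$A\otimes\pi_dB$ in degree $d+1$.

If $B$ is an $E_j$-$H$-algebra, then $B\to A$ is its $0$-truncation, and
the discrete ring $A$ has only one such structure. The same argument
applies to $\Phi_H$, and $\Phi^j\to\Phi^j_H$ induces an isomorphism on
the bottom homotopy groups of the cofibres.
\end{proof}

By \eqref{eq:exterior}, $\pi_*\Phi^2H=A\otimes\Lambda(e)$. The
multiplicative K\"unneth spectral sequence then shows that $\pi_*\Phi^3H$
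is a divided power algebra over $A$, with basis elements $\gamma_i$ in
degree $4i$. From now on we put
\[
k=S\mm p,\qquad d=4p-4.
\]
The homotopy groups in our next result were found by
Szymik~\cite{Szymik}; we need the description of the generator.

\begin{thm}\label{thm:noE3}
We have $\pi_ik=0$ for $0<i<d$, and $\pi_dk\cong\F_p$ is generated by
$y=\kappa_3(\gamma_p)$. There is no $E_3$ map $H\to k$. Hence $S\mm p$ is
an $E_n$-$H$-algebra if and only if $n\leq2$.
\end{thm}
\begin{proof}
Take $A=\F_p$. Since $H\wedge k\simeq H\wedge\P S^1$, we have
$\Phi^3k\simeq H\wedge\P S^4$. Up to and including degree $4p$, the
homotopy of this ring is $\F_p[\iota]$ with $|\iota|=4$, because the next
generator has degree $6p-3>4p$. By Lemma~\ref{lem:bar} the ring map
$\pi_*\Phi^3k\to\pi_*\Phi^3H$ is onto in degree $4$. Since
$\gamma_1^i=i!\,\gamma_i$, it is an isomorphism in degrees below $4p$ and
zero in degree $4p$. So its cofibre is $4p$-connective, with bottom group
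spanned by $\gamma_p$, and Lemma~\ref{lem:bar} gives the first statement.

An $E_3$ map $H\to k$ would be a section of $k\to H$, making
$\pi_{4p}\Phi^3k\to\pi_{4p}\Phi^3H$ onto. The last statement now follows
from Corollary~\ref{cor:versal}.
\end{proof}

\section{An obstruction to $E_2$ algebra structures}

In a square-zero extension of commutative rings $N\to\tilde A\to A$, the
element $p$ lies in the $A$-module $N$. Let $J(A)$ be the ideal of those
$a\in A$ for which $a\cdot p=0$ in every such extension. It vanishes if
$A$ has a flat lift to $\Z/p^2$.

\begin{thm}\label{thm:obstruction}
Let $R$ be a connective commutative $k$-algebra with $\pi_0R=A$ and
$\pi_iR=0$ for $0<i<d$. If the underlying $E_2$ ring of $R$ admits the
structure of an $E_2$-$H$-algebra, then
\[
J(A)^{p-1}\,y=0\quad\text{in }\pi_dR.
\]
\end{thm}
\begin{proof}
Put $G=\Phi^2H$, $X=\Phi^2A$ and $X'=\Phi^2_HA=X\wedge_GA$. Let
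$BG=\Phi^3H$ and $BX=\Phi^3A$.

First we show that $ae=0$ in $\pi_3X$ for $a\in J(A)$. By (F1),
\[
X=A\wedge_{U_2A}A\simeq A\vee\Sigma^2(A\wedge_{U_2A}L_A),
\]
and $e$ is the image of the $1$-cell of $H$. If $ae\neq0$, we can detect
it by a map $A\wedge_{U_2A}L_A\to\Sigma N$ with $N$ an injective
$A$-module. This is an $E_2$ derivation $\partial\colon A\to\Sigma N$
with $a\,\partial(x)\neq0$. Its square-zero extension is a discrete $E_2$
ring, hence a commutative ring, in which $p=\pm\partial(x)$. This
contradicts $a\in J(A)$.

Next, consider the pushout squares of commutative $A$-algebras
\[
\begin{CD}
X@>>>X'@>>>A\\
@VVV@VV{\theta}V@VVV\\
A@>>>BG@>>>BX
\end{CD}
\]
whose outer rectangle defines the suspension $\sigma$. Taking horizontal
cofibres gives a commutative square of $A$-modules
\begin{equation}\label{eq:square}
\begin{CD}
X'/X@>>>A/X\\
@V{\bar\theta}VV@VV{\sigma}V\\
BG/A@>>>BX/A
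\end{CD}
\end{equation}
The map $\bar\theta$ is obtained by smashing $X\to A$ with $A/G$ over
$G$. Since $A/G$ has a single non-zero homotopy group, it is the
$G$-module $\Sigma^4A$. Thus $\bar\theta$ is identified with
$\Sigma^4\theta\colon\Sigma^4X'\to\Sigma^4BG$. Under this identification
$\gamma_{i+1}\in\pi_*(BG/A)$ corresponds to a unit multiple of
$\gamma_i$.

The boundary map $A=\pi_4(X'/X)\to\pi_3X$ is $a\mapsto\pm ae$. So each
$a\in J(A)$ lifts to a class $w_a\in\pi_4X'$, and
$\theta(w_a)\doteq a\gamma_1$. Given $a_1,\ldots,a_{p-1}\in J(A)$, put
$b=a_1\cdots a_{p-1}$. As $\theta$ is a ring map and $(p-1)!$ is a unit,
\[
\theta(w_{a_1}\cdots w_{a_{p-1}})\doteq b\gamma_{p-1}.
\]
Hence there is a class in $\pi_{4p}(X'/X)$ which $\bar\theta$ sends to
$b\gamma_p$. Let $z\in\pi_{4p-1}X$ be its boundary, so that $z$ maps to
zero in $\pi_{4p-1}X'$. By \eqref{eq:square}, $\pm\sigma z$ is the image
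of $b\gamma_p$ in $\pi_{4p}BX$. Naturality of $\kappa_3$ with respect to
$k\to R$ gives
\[
\kappa_2(z)=\pm\kappa_3(\sigma z)=\pm by.
\]
If $R$ is an $E_2$-$H$-algebra, then $\kappa_2$ factors through
$\pi_{4p-1}X'$ by Lemma~\ref{lem:bar}. Therefore $by=0$.
\end{proof}

\section{Examples at all primes}

We now construct a $k$-algebra in which the obstruction is non-zero. Put
$m=2p-1$ and
\[
\bar P=\F_p[u_1,v_1,\ldots,u_m,v_m]/(u_i^2,v_i^2:1\leq i\leq m),
\qquad t_i=u_iv_i,\qquad f=t_1+\cdots+t_m.
\]
We grade $\bar P$ by weight, giving each $u_i,v_i$ weight one. Let $A_1$
be the quotient of $\bar P/(f)$ by the elements of weight greater than
$2p$. Let $a\in A_1$ be the $p$-th elementary symmetric polynomial in the
$t_i$; it has weight $2p$.

\begin{lem}\label{lem:algebra}
\hfill
\begin{enumerate}
\item[(a)] Multiplication by $f$ on $\bar P$ is injective in weights at
most $2p-3$.
\item[(b)] The element $a$ is non-zero.
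\item[(c)] The image of $a$ in any commutative $A_1$-algebra $A$ lies in
$J(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda^{(n)}=\F_p[t_1,\ldots,t_n]/(t_i^2)$, graded by degree in the
$t_i$, and let $f_n$ be the sum of its generators. We claim that
multiplication by $f_n^r$ is injective in degree $s$ if $2s+r\leq n$ and
$s+r<p$. This is a case of the rank formula of~\cite{RWilson}, but here
is a direct induction on $n$.

The claim is trivial if $r=0$ or $s<0$. Otherwise suppose that
$f_n^r(g+t_nh)=0$ with $g,h\in\Lambda^{(n-1)}$. Then
\[
f_{n-1}^rg=0,\qquad f_{n-1}^rh+rf_{n-1}^{r-1}g=0.
\]
Hence $f_{n-1}^{r+1}h=0$, and $h=0$ by induction. Then
$f_{n-1}^{r-1}g=0$, and $g=0$ by induction.

As a $\Lambda^{(m)}$-module, $\bar P$ is a direct sum of copies of the
$\Lambda^{(m-j)}$, one for each product of $j$ variables $u_i,v_i$ with
distinct indices. Degree $s$ of such a summand has weight $j+2s$. If
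$j+2s\leq2p-3$, then $2s+1\leq m-j$ and $s+1<p$, so the claim gives (a).

For (b) we need only consider the summand $\Lambda^{(m)}$. Take the sum
of the coefficients of an element of degree $p$. This functional kills
$f$ times any monomial of degree $p-1$, since that product has
$m-(p-1)=p$ terms. Its value on $a$ is $\binom{2p-1}{p}\equiv1\pmod p$.

For (c), lift the $u_i,v_i$ to a square-zero extension of $A$ with kernel
$N$. The lifts of $u_i^2$, $v_i^2$ and $f$ lie in $N$. Hence
$\tilde t_i^{\,2}=0$ and $0=\tilde f^p=p!\,\tilde a$. Since $(p-1)!$ acts
invertibly on $N$, we get $p\tilde a=0$.
\end{proof}

\begin{prop}\label{prop:flat}
There is a weight graded commutative $k$-algebra $R_1$ with
$\pi_*R_1\cong\pi_*k\otimes A_1$.
\end{prop}
\begin{proof}
Let $P$ be the smash product of $k$ with $2m$ copies of the trivial
square-zero extension $S\vee S^0$, on generators $u_i,v_i$ of weight one.
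Then $\pi_*P=\pi_*k\otimes\bar P$. Let $\P S^0$ be free on a generator
$T$ of weight two, and put
\[
P'=P\wedge_{k\wedge\P S^0}k,
\]
where $T$ maps to $f$ in $P$ and to $0$ in $k$.

The $E_2$ map $H\to k$ gives a ring isomorphism
$\pi_*(k\wedge\P S^0)\cong\pi_*k\otimes H_*\P S^0$. The resulting map
$H_*\P S^0\to\pi_*P$ is the composite of $H_*\P S^0\to H_*P$ with the
retraction $r$. All Dyer-Lashof operations vanish on $u_i$ and $v_i$, as
they already do so in $H_*(S\vee S^0)$ for reasons of weight. By the
Cartan formula and additivity they vanish on $f$.

In weights at most $2p$, the algebra $H_*\P S^0$ is freely generated by
$T$ and by operations on $T$ of weight $2p$. We have just seen that the
latter map to zero in $\pi_*P$. So the K\"unneth spectral sequence for
$P'$ has
\[
E^2=\pi_*k\otimes\Tor^{H_*\P S^0}(\bar P,\F_p).
\]
In weights at most $2p$, the Koszul complex shows that
$\Tor_0=\bar P/(f)$ and that $\Tor_s=0$ for $s\geq2$. By
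Lemma~\ref{lem:algebra}(a), $\Tor_1=0$ in weights below $2p$. Thus the
spectral sequence collapses in this range. It shows that $\pi_*P'$ is
$\pi_*k\otimes A_1$ in weights below $2p$, and that in weight $2p$ it is
the direct sum of the corresponding part of $\pi_*k\otimes A_1$ with a
free $\pi_*k$-module.

Attach commutative $k$-algebra cells of weight $2p$ along a basis of that
free module. This leaves lower weights unchanged, and in weight $2p$ it
has the effect of attaching $k$-module cells. Discarding the weights
above $2p$ gives $R_1$.
\end{proof}

\begin{thm}\label{thm:example}
For every prime $p$ there are connective commutative $S$-algebras $R$ and
$R'$, with $p=0$ in $\pi_0$, whose underlying $E_2$ rings are not
$E_2$-$H$-algebras, and such that
\begin{enumerate}
\item[(a)] the only non-zero homotopy groups of $R$ are $\pi_0R$ and
$\pi_{4p-4}R$, and both are finite;
\item[(b)] $\pi_0R'=\F_p$ and $\pi_*R'$ is finite.
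\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $R$ be the $d$-truncation of the smash product over $k$ of $p-1$
copies of $R_1$. Then $\pi_0R=A=A_1^{\otimes(p-1)}$, and the only other
non-zero homotopy group is $\pi_dR$, which is free of rank one over $A$
on $y$. By Lemma~\ref{lem:algebra}, $a\otimes\cdots\otimes a$ is a
non-zero element of $J(A)^{p-1}$. Now apply
Theorem~\ref{thm:obstruction}.

(b) We move the positive weights of $R$ into high degrees. For $N\geq0$,
let $\mathcal{C}_N$ be the $\infty$-category of $\mathbb{N}$-graded
spectra whose part of weight $w$ has homotopy in degrees $[Nw,Nw+d]$. It
is symmetric monoidal under the truncated smash product. It is unchanged
if we replace spectra by modules over the $d$-truncation $S'$ of the
sphere.

The Picard spectrum $\pic S'$ has finitely many non-zero higher homotopy
groups, all finite. So the obstruction to lifting a homomorphism
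$\Z\to\pi_0\pic S'$ to a map $H\Z\to\pic S'$ lies in a finite group.
Choose $N>d$ so divisible that $1\mapsto\Sigma^NS'$ lifts. Suspending the
part of weight $w$ by $Nw$ is then a symmetric monoidal equivalence
$\mathcal{C}_0\simeq\mathcal{C}_N$, which is the identity in weight zero.
Let $R'$ be the image of $R$, regarded as an ungraded commutative
$S$-algebra. It has $\pi_0R'=\F_p$ and $\pi_*R'$ finite.

Since $N>d$, the filtration of $R'$ by weight agrees with its filtration
by $Nw$-connective covers. Passing to the associated graded of the latter
filtration is a lax symmetric monoidal functor which takes $H$ to $H$ in
weight zero. So an $E_2$-$H$-algebra structure on $R'$ would give one on
the graded ring $R'$ in $\mathcal{C}_N$, and hence on $R$ in
$\mathcal{C}_0$. This contradicts (a).
\end{proof}

\end{document}
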